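\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\haus}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Sharp stability for the moment measure problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Cordero-Erausquin and Klartag and of Santambrogio, a centered probability $\mu$ on $\R^d$ which is not supported on a hyperplane is the moment measure of a log-concave density $\rho_\mu$, the minimizer of an entropy plus a transport cost, which is unique up to translation. We prove that, modulo translations and for the $L^1$ norm, the map $\mu\mapsto\rho_\mu$ is locally Lipschitz for $W_2$, and locally H\"older with exponent $2p/(p+2)$ for $W_p$, $1\le p\le2$. Only first moments enter the constants. These exponents are optimal in every dimension $d\ge3$. In particular the right exponent for $W_1$ is $2/3$, where $1/2$ with a logarithmic loss was known. The proof uses the displacement convexity of the entropy separately on each cell of a discrete problem.
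\end{abstract}
\maketitle

\section{Introduction}

Take a convex function $u:\R^d\to\R\cup\{+\infty\}$ such that $\rho=e^{-u}$ is a probability density. Its \emph{moment measure} is $\mu=(\nabla u)_\#\rho$. The subject of this paper is how much $\rho$ can change when $\mu$ is slightly perturbed.

The question makes sense thanks to a theorem of Cordero-Erausquin and Klartag \cite{CK}. Let $\M$ be the set of probabilities on $\R^d$ with finite first moment and barycenter $0$ which are not supported on a hyperplane. Every $\mu\in\M$ is the moment measure of a convex function $u$ which is \emph{essentially continuous} (l.s.c., and infinite $\haus^{d-1}$-a.e.\ on the boundary of its domain), and this function is unique up to translation. The main theorem of Santambrogio's paper \cite{S} says that the corresponding densities $e^{-u}$ are exactly the solutions of
$$(P)\qquad\min_{\rho\in\mathcal P_1(\R^d)}\left\{\int\rho\ln\rho\,\dd x+\sup_{\gamma\in\Pi(\rho,\mu)}\int x\cdot y\,\dd\gamma\right\},$$
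where $\Pi(\rho,\mu)$ is the set of transport plans. We write $\rho_\mu$ for any of these solutions and set
$$\Delta(\mu,\nu):=\inf_{a\in\R^d}\|\rho_\mu-\rho_\nu(\cdot-a)\|_{L^1(\R^d)}.$$
A quantitative form of the uniqueness in (P) is a bound on $\Delta$ by a Wasserstein distance $W_p$. Since (P) degenerates when $\mu$ approaches a hyperplane, one works in the classes
$$\M(r,R):=\left\{\mu\in\M\;:\;\int|y|\,\dd\mu\le R,\ \int|e\cdot y|\,\dd\mu\ge r\mbox{ for all }e\in\mathbb S^{d-1}\right\},$$
whose union over $0<r\le R$ is $\M$.

To our knowledge, the best estimate in this generality is due to Bonnet and Rubinstein \cite[Theorem 1.3]{BR}: for $\mu\in\M(r,R)$ and $\nu\in\M$,
\begin{equation}\label{BR}
\Delta(\mu,\nu)\le C(d,R/r)\big(\omega\ln(1+1/\omega)\big)^{1/2},\qquad\omega=W_1(\mu,\nu)/R.
\end{equation}
Machado and Ramos \cite{MR} independently obtained the exponent $1/2$ for the problem confined to a compact set. Other results measure the distance between the densities by $W_2$, under additional assumptions. The exponent is then less than $1/6$ in \cite{MR}, and it is $1/2$ for the regularized problem of Delalande and Farinelli \cite{DF}. Han and Zhu \cite{HZ} reach a Lipschitz bound when both unknown functions $u$ are strongly convex, which rules out, for instance, atoms in $\mu$.

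Here we prove that, under the same assumptions as in \eqref{BR},
\begin{equation}\label{main}
\Delta(\mu,\nu)\le C(d,R/r)\left(\frac{W_p(\mu,\nu)}R\right)^{\alpha(p)},\qquad\alpha(p):=\min\left\{\frac{2p}{p+2},1\right\},
\end{equation}
for every $p\in[1,\infty]$. Thus the solution of (P) is Lipschitz with respect to $W_2$ and $2/3$-H\"older with respect to $W_1$, with no logarithm. We also prove that \eqref{main} is optimal, up to the constant, for all $p$ when $d\ge3$ and for all $d$ when $p\ge2$. On the line the dependence is Lipschitz for every $p$. This determines the best exponent in all cases but one: for $d=2$ and $p<2$ the estimate \eqref{main} holds, but we do not know whether it can be improved.

The exponent has a simple origin. There are two ways to deform a discrete measure: we can slide its atoms, or we can keep them in place and change their masses. Roughly speaking, we show that $\rho_\mu$ reacts in a Lipschitz way to both, the first being measured in $W_2$ and the second in total variation. Given a plan between $\mu$ and $\nu$, we slide the mass which travels less than a distance $\sigma$, and we make the rest jump. For $p\le2$ the total cost is
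$$\big(\sigma^{2-p}W_p^p\big)^{1/2}+\sigma^{-p}W_p^p,$$
and the best choice of $\sigma$ gives $W_p^{2p/(p+2)}$.

The estimate for sliding atoms builds on ideas from recent work on Brenier potentials with a \emph{fixed} source. The use of displacement convexity on discrete cells, together with a concave weight, comes from \cite{OAI}. The duality with a linearized equation appears in Letrouit and Manole \cite{LM}, and the quadratic weight of Proposition \ref{bary} is the one used by Wang and Wang \cite{WW}. In our problem the source is itself the unknown, and $\mu$ need not have a second moment.

\medskip
\noindent{\bf Structure of the paper.} Section 2 collects the results that we quote and describes the problem for finitely supported measures. Section 3 contains two estimates for the linearized problem. The main inequality \eqref{main} is proved in Section 4. Section 5 shows that the exponents are optimal and treats the line. In Section 6 we compare the method with the earlier ones.

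\section{Some facts on log-concave densities and discrete moment measures}

For $\mu,\nu\in\M$ the quantity $W_p(\mu,\nu)$ is defined by the usual infimum, and may be infinite. Note that $\Delta\le2$ and that $\Delta$ satisfies the triangle inequality. We use \eqref{BR} only to know that $\Delta$ is continuous for $W_1$. Apart from this, and from Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{P}, we need three known results.

The first is the sharp stability of the Pr\'ekopa--Leindler inequality, due to Figalli, van Hintum and Tiba \cite[Corollary 1.7]{FHT} (see also \cite[Theorem 3.1]{BR}). If $g_0,g_1,g\ge0$ have finite positive integrals and $g(\frac{x+x'}2)^2\ge g_0(x)g_1(x')$ for all $x,x'$, then for some $v\in\R^d$
\begin{equation}\label{PL}
\left\|\frac{g_1}{\int g_1}-\frac{g_0(\cdot-v)}{\int g_0}\right\|_{L^1}^2\le C_d\left(\frac{\int g}{(\int g_0\int g_1)^{1/2}}-1\right).
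\end{equation}

The second is the computation behind displacement convexity \cite[Section 4]{McC}. Let $T$ be the Brenier map between two probability densities $g_-$ and $g_+$. Take $X_-\sim g_-$ and set $X_+=T(X_-)$, $X_0=(X_-+X_+)/2$. Then $X_0$ has a density $g_0$ and, almost surely,
$$g_-(X_-)=g_+(X_+)\det DT(X_-)=g_0(X_0)\det\big(\tfrac12(I+DT(X_-))\big).$$
Set $L=\ln(g_-(X_-)/g_+(X_+))$. Since $\det^{1/d}$ is concave on positive semidefinite matrices, the last determinant is at least $e^{L/2}\cosh^d(L/2d)$. Hence
\begin{equation}\label{McC}
\sqrt{g_-(X_-)g_+(X_+)}\ \ge\ g_0(X_0)\Big(1+\frac{L^2}{8d}\Big).
\end{equation}

The third is classical (see \cite[Section 5]{LV}): a log-concave probability density $g$ with barycenter $0$ and identity covariance satisfies
\begin{equation}\label{iso}
c_d\,\mathbf 1_{B(0,c_d)}(x)\le g(x)\le C_d\,e^{-c_d|x|}.
\end{equation}

We now turn to discrete measures. Take distinct points $y_1,\dots,y_n$ whose convex hull contains $0$ in its interior, and $\phi\in\R^n$. Set
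$$\ell_i(x)=x\cdot y_i-\phi_i,\qquad u=\max_i\ell_i,\qquad\Omega_i=\{u=\ell_i\},\qquad m_i=\int_{\Omega_i}e^{-u}\dd x,\qquad Z=\sum_im_i.$$
The sets $\Omega_i$ are the \emph{cells}. We call $b_i$ the barycenter of $e^{-u}$ on $\Omega_i$, and we say that $(\phi,y)$ is \emph{regular} if all the $m_i$ are positive. The function $e^{-u}$ decays exponentially, locally uniformly in $(\phi,y)$. Differentiating under the integral sign and using $\int\nabla e^{-u}=0$, we get
\begin{equation}\label{first}
\partial_{\phi_i}Z=m_i,\qquad\nabla_{y_i}Z=-\int_{\Omega_i}xe^{-u}\dd x=-m_ib_i,\qquad\sum_im_iy_i=0.
\end{equation}
If $q(x,s)$ is a polynomial and $\tilde q=\sum_{j\ge0}\partial_s^jq$, integrating the divergence of $x\,\tilde q(x,u)e^{-u}$ gives
\begin{equation}\label{ipp}
\int(x\cdot\nabla u)\,q(x,u)\,e^{-u}\dd x=\int(d\,\tilde q+x\cdot\nabla_x\tilde q)(x,u)\,e^{-u}\dd x.
\end{equation}

If $\mu\in\M$ has finite support $\{y_1,\dots,y_n\}$, then $\rho_\mu=e^{-u}$ is of the above form, with $\phi_i=u^*(y_i)$. Indeed $u$ is Lipschitz in the interior of its domain, so essential continuity forces this domain to be $\R^d$, and $u(x)=x\cdot\nabla u(x)-u^*(\nabla u(x))$ a.e. Conversely, any $e^{-u}$ as above with $Z=1$ solves (P) for $\mu=\sum m_i\delta_{y_i}$. For $a\in\R^d$ we write $Ya=(a\cdot y_i)_i\in\R^n$.

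\begin{proposition}\label{cells}
\begin{enumerate}
\item For fixed $y$, each $m_i$ is a log-concave function of $\phi\in\R^n$.
\item For every polynomial $q$, the integral $\int_{\Omega_i}q(x,u)e^{-u}\dd x$ is a $C^1$ function of $(\phi,y)$ near a regular point. In particular, $Z$ is $C^2$ there.
\item At a regular point with $Z=1$, let $J=D^2_\phi Z=D_\phi m$. If $f\in\R^n$ and $\sum m_if_i=0$, there is $a\in\R^d$ such that
\begin{equation}\label{BL}
\Big(\sum_im_i|f_i-a\cdot y_i|\Big)^2\le-C_d\,f\cdot Jf.
\end{equation}
Moreover, $J\mathbf 1=m$ and $\ker J=\operatorname{Im}Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\mathbf 1_{\Omega_i}(x)e^{-\ell_i(x)}$ is log-concave in $(x,\phi)$, so (1) follows from Pr\'ekopa's theorem.

For (2), note that at a regular point the hyperplanes $\{\ell_i=\ell_j\}$, $j\ne i$, are distinct. Otherwise one of three functions $\ell_i,\ell_j,\ell_k$ would be a strict convex combination of the other two, and its cell would be negligible. The usual formula for a moving polyhedron then gives, as the derivative along a variation of $(\phi,y)$,
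$$\int_{\Omega_i}(\partial_sq-q)\,\dot\ell_i\,e^{-\ell_i}\dd x+\sum_{j\ne i}\int_{\Omega_i\cap\Omega_j}q\,e^{-\ell_i}\frac{\dot\ell_i-\dot\ell_j}{|y_i-y_j|}\,\dd\haus^{d-1}.$$
The hyperplanes being distinct, each term is continuous by dominated convergence.

To prove (3), let $\rho=e^{-u}$, and let $u_t$ and $Z(t)$ correspond to $\phi+tf$. We have $Z(t)=1+\frac{t^2}2f\cdot Jf+o(t^2)$, and $u_t(x)$ is convex in $(x,t)$. Applying \eqref{PL} to $g_0=\rho$, $g_1=e^{-u_t}$ and $g=e^{-u_{t/2}}$, we find $v_t$ with
$$\|e^{-u_t}/Z(t)-\rho(\cdot-v_t)\|_{L^1}^2\le-\tfrac18C_d\,t^2f\cdot Jf+o(t^2).$$
Identify $f$ with the function equal to $f_i$ on $\Omega_i$. In $L^1$ we have
$$e^{-u_t}/Z(t)=\rho+tf\rho+o(t),\qquad\rho(\cdot-v)=\rho+(v\cdot\nabla u)\rho+o(|v|).$$
Hence $\|\rho-\rho(\cdot-v_t)\|_{L^1}=O(t)$, which forces first $v_t\to0$ and then $v_t=O(t)$. Any limit point $a$ of $v_t/t$ satisfies \eqref{BL}.

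Adding a constant $t$ to $\phi$ multiplies $m$ by $e^t$, and adding $Ya$ translates $u$. Thus $J\mathbf 1=m$ and $JY=0$. Finally, if $Jf=0$ then $m\cdot f=\mathbf 1\cdot Jf=0$, and \eqref{BL} gives $f\in\operatorname{Im}Y$.
\end{proof}

Inequality \eqref{BL} is a discrete version of the $L^1$ stability of the Brascamp--Lieb inequality proved in \cite[Theorem 1.1]{MR}.

From now on $c$ and $C$ denote positive constants which depend only on $d,r,R$. In particular, they never depend on the number of atoms.

\begin{proposition}\label{apriori}
Let $\mu=\sum m_i\delta_{y_i}\in\M(r,R)$, and let $\rho=e^{-u}$ be the solution of (P) with barycenter $0$. There are positive constants $A,s_0,c_0$, depending only on $d,r,R$, such that
$$\psi_i:=\phi_i+A\ge1+c_0|y_i|,\qquad s(x):=u(x)+s_0\ge7\sqrt d+c_0|x|.$$
Moreover, the numbers $M_i:=\frac1{m_i}\int_{\Omega_i}s^4\rho\,\dd x\ge1$ satisfy $\sum_im_i\psi_iM_i\le C$.
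\end{proposition}

\begin{proof}
Write $\rho(x)=(\det\Sigma)^{-1/2}g(\Sigma^{-1/2}x)$, where $\Sigma$ is the covariance of $\rho$. For a unit vector $e$, the integral $\int|e\cdot\nabla g|=2\int_{e^\perp}\max_\tau g(x+\tau e)\,\dd x$ lies between two positive dimensional constants, by \eqref{iso}. On the other hand,
$$\int|e\cdot y|\,\dd\mu=\int|e\cdot\nabla\rho|\,\dd x=\int|\Sigma^{-1/2}e\cdot\nabla g|\,\dd x.$$
Therefore $cI\le\Sigma\le CI$. By \eqref{iso} again, $u\ge c|x|-C$ on $\R^d$ and $u\le C$ on $B(0,c)$. The latter bound gives $\phi_i=u^*(y_i)\ge c|y_i|-C$, and the first two inequalities follow. Finally,
$$\sum_im_i\psi_iM_i=\int(x\cdot\nabla u-u+A)\,s^4e^{-u}\dd x.$$
By \eqref{ipp} this is the integral against $e^{-u}$ of a polynomial in $s$ with bounded coefficients, so it is at most $C\int e^{-u/2}\le C$.
\end{proof}

\section{The linearized problem}

In this section $\mu$, $\rho$, $\psi_i$ and $M_i$ are as in Proposition \ref{apriori}, and the points $y_i$ do not move. We fix $h\in\R^n$ with
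\begin{equation}\label{h}
|h_i|\le1,\qquad\sum_im_ih_i=0,\qquad\sum_im_ih_iy_i=0,
\end{equation}
and we look for a variation $f$ of $\phi$ which changes the masses at the relative rates $h_i$:
\begin{equation}\label{lin}
(Jf)_i=m_ih_i,\qquad i=1,\dots,n.
\end{equation}
We write $u_t$, $\Omega_i(t)$, $m_i(t)$, $b_i(t)$ and $Z(t)$ for the objects associated with $\phi+tf$. The first estimate is pointwise. Its proof uses a value of $t$ of order one, although \eqref{lin} only describes what happens at $t=0$.

\begin{proposition}\label{sup}
Equation \eqref{lin} has a solution with $|f_i|\le C\psi_i$ for all $i$.
\end{proposition}

\begin{proof}
The matrix $J$ is symmetric and $(m_ih_i)_i$ is orthogonal to its kernel, so a solution exists. It satisfies $\sum m_if_i=\mathbf 1\cdot Jf=0$. After subtracting the vector $Ya$ given by \eqref{BL}, we have
$$\Big(\sum m_i|f_i|\Big)^2\le-C_d\sum m_ih_if_i,\qquad\mbox{hence}\qquad\sum m_i|f_i|\le C_d.$$

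The concave function $\ln m_i(t)$ has derivative $h_i$ at $0$. Thus $m_i(t)\le m_ie^{th_i}\le2m_i$ for $|t|\le1/2$, and $|Z'(t)|=|\sum f_im_i(t)|\le2C_d$. Fix $t_0\in(0,1/2]$, depending only on $d$, such that $Z(\pm t_0)\ge1/2$.

Let $t=\pm t_0$, and let $p_t$ be the barycenter of $e^{-u_t}/Z(t)$. By Jensen's inequality, \eqref{ipp} with $q=1$, and $\phi_i\ge-A$,
$$u_t(p_t)\le\frac1{Z(t)}\int u_te^{-u_t}\dd x=d-\frac1{Z(t)}\sum_i(\phi_i+tf_i)\,m_i(t)\le C.$$
By the definition of $u_t$, this implies
\begin{equation}\label{pt}
p_t\cdot y_i-tf_i\le\phi_i+C\le C\psi_i\qquad\mbox{for all }i.
\end{equation}
In particular $(p_t\cdot y_i)_+\le C\psi_i+|f_i|$. Summing against $m_i$, and using that $\mu$ is centered, we obtain $\frac r2|p_t|\le C$. Now \eqref{pt} gives $-tf_i\le C\psi_i$ for both signs of $t$.
\end{proof}

The second estimate says that the cells do not move fast on average.

\begin{proposition}\label{bary}
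For the solution of Proposition \ref{sup} we have $\sum_im_i\psi_i|b_i'(0)|^2\le C$.
\end{proposition}

\begin{proof}
For a polynomial $q$ on $\R^{d+1}$ set $m_i^q(t)=\int_{\Omega_i(t)}q(x,u_t+s_0)e^{-u_t}\dd x$. We will use the quadratic form
$$k(x,s)=s^2-\ve|x|^2,\qquad\ve=c_0^2/2,$$
which satisfies $s^2/2\le k\le s^2$ on the graph of $u+s_0$. We estimate the second difference $D_i(t)=m_i^k(t)+m_i^k(-t)-2m_i^k(0)$ from above on each cell, and then we compute $\sum\psi_iD_i(t)$ in another way. Throughout, $t>0$ is small. How small may depend on $\mu$ and $h$, but the constants do not.

\smallskip
\emph{Step 1: one cell.} Fix $i$ and write $m=m_i$, $m_\pm=m_i(\pm t)$. Since $m_\pm=m(1\pm th_i)+o(t)$,
$$\frac m2\le m_\pm\le2m,\quad|m_+-m_-|\le3tm,\quad\Big|\ln\frac{m_+}{m_-}\Big|\le3t,\quad(\sqrt{m_+}-\sqrt{m_-})^2\le2t^2m.$$
Let $g_\pm=\mathbf 1_{\Omega_i(\pm t)}e^{-u_{\pm t}}/m_\pm$, and let $X_-,X_0,X_+$ be as in \eqref{McC}. Lift these points to the graphs by setting $S_\pm=u_{\pm t}(X_\pm)+s_0$ and $\zeta_\pm=(X_\pm,S_\pm)$, and write
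$$\zeta_\pm=\zeta_0\pm tU,\qquad\zeta_0=(X_0,S_0),\qquad U=(V,V_0)\in\R^d\times\R.$$
The set $\{(x,\tau):x\in\Omega_i(\tau)\}$ is convex and $u_\tau(x)$ is affine on it. Hence $X_0\in\Omega_i$ and $S_0=s(X_0)$. In \eqref{McC} the left-hand side is therefore $\rho(X_0)/\sqrt{m_+m_-}$, and
$$L=\ln\frac{m_+}{m_-}+2tV_0,\qquad\mbox{so that}\qquad L^2\ge2t^2V_0^2-9t^2.$$
As $k\ge0$ on the graph of $u+s_0$, we deduce
$$m_i^k(0)\ge\EE\Big[k(\zeta_0)\frac{\rho(X_0)}{g_0(X_0)}\Big]\ge\sqrt{m_+m_-}\;\EE\Big[k(\zeta_0)\Big(1+\frac{L^2}{8d}\Big)\Big].$$
On the other hand, $m_i^k(\pm t)=m_\pm\EE[k(\zeta_0)\pm t\nabla k(\zeta_0)\cdot U+t^2k(U)]$. Consequently
\begin{align*}
D_i(t)\le{}&(\sqrt{m_+}-\sqrt{m_-})^2\,\EE[k(\zeta_0)]+t(m_+-m_-)\,\EE[\nabla k(\zeta_0)\cdot U]\\
&+t^2(m_++m_-)\,\EE[V_0^2-\ve|V|^2]-\frac{\sqrt{m_+m_-}}{4d}\,\EE[k(\zeta_0)L^2].
\end{align*}
Since $k(\zeta_0)\ge S_0^2/2\ge49d/2$, the last term is at most $mt^2\EE[CS_0^2-6V_0^2]$. It compensates for the positive part of the third term, which is at most $4mt^2\EE[V_0^2]$. Using also $|\nabla k(\zeta_0)|\le CS_0$, we get
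$$D_i(t)\le mt^2\,\EE\big[CS_0^2+CS_0|U|-2V_0^2-\ve|V|^2\big].$$
As $t\to0$, the moments $\EE|\zeta_\pm|^4$ converge to $\frac1m\int_{\Omega_i}(|x|^2+s^2)^2\rho\le CM_i$. Thus $\EE|\zeta_\pm|^4$ and $\EE|\zeta_0|^4$ are at most $CM_i$. Setting $E_i(t)=\EE|U|^2<\infty$, Young's inequality gives
\begin{equation}\label{cell}
t^{-2}D_i(t)\le m_i\big(CM_i-cE_i(t)\big).
\end{equation}
The same coupling controls first differences. If $Q$ is a polynomial of degree at most $3$ with coefficients bounded by $C$, then $|Q(\zeta_+)-Q(\zeta_-)|\le Ct|U|(1+|\zeta_+|^2+|\zeta_-|^2)$. Since $m_i^Q(\pm t)=m_\pm\EE[Q(\zeta_\pm)]$, we obtain
\begin{equation}\label{Q}
\frac{|m_i^Q(t)-m_i^Q(-t)|}{2t}\le Cm_i\Big(M_i+\sqrt{M_iE_i(t)}\Big).
\end{equation}

\smallskip
\emph{Step 2: summing over the cells.} On $\Omega_i(t)$ we have $\psi_i+tf_i=x\cdot\nabla u_t-u_t+A$. Hence, by \eqref{ipp},
$$\Phi(t):=\sum_i(\psi_i+tf_i)\,m_i^k(t)=\int P(x,u_t+s_0)\,e^{-u_t}\dd x,$$
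where $P=d\,\tilde k+x\cdot\nabla_x\tilde k+(A+s_0-s)k$ has degree $3$ and bounded coefficients. As $\partial_tu_t=-f_i$ on $\Omega_i(t)$, we get
$$\Phi'(t)=\sum_if_i\,m_i^{P-\partial_sP}(t),$$
which is $C^1$ near $0$ by Proposition \ref{cells}. The definition of $\Phi$ also gives
$$\Phi(t)+\Phi(-t)-2\Phi(0)=\sum_i\psi_iD_i(t)+t\sum_if_i\big(m_i^k(t)-m_i^k(-t)\big).$$
Comparing the two formulas and setting $Q=P-\partial_sP-2k$, we find
$$t^{-2}\sum_i\psi_iD_i(t)=\sum_if_i\,\frac{m_i^Q(t)-m_i^Q(-t)}{2t}+o(1).$$
We now insert \eqref{cell}, \eqref{Q} and $|f_i|\le C\psi_i$:
$$c\sum_im_i\psi_iE_i(t)\le C\sum_im_i\psi_i\Big(M_i+\sqrt{M_iE_i(t)}\Big)+o(1).$$
Young's inequality and Proposition \ref{apriori} yield $\sum m_i\psi_iE_i(t)\le C+o(1)$. This concludes the proof, because on the cell $i$ we have $(b_i(t)-b_i(-t))/2t=\EE[V]$, whose squared norm is at most $E_i(t)$.
\end{proof}

\section{A stability estimate for the minimizers}

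By duality, the two estimates of Section 3 bound the speed of $\rho_\mu$ when the masses and the positions of the atoms vary.

\begin{proposition}\label{speed}
Let $\mu^\tau=\sum\mu_i(\tau)\delta_{y_i(\tau)}\in\M$, where the masses and the points are $C^1$ functions of $\tau$ near $0$. Suppose that at $\tau=0$ the points are distinct, the masses $m_i=\mu_i(0)$ are positive, and $\mu^0\in\M(r,R)$. If $\psi_i$ are the weights of Proposition \ref{apriori} for $\mu^0$, then
$$\limsup_{\tau\to0^+}\frac{\Delta(\mu^\tau,\mu^0)}\tau\le C\sum_i\psi_i|\dot\mu_i(0)|+C\Big(\sum_i\frac{m_i|\dot y_i(0)|^2}{\psi_i}\Big)^{1/2}.$$
\end{proposition}

\begin{proof}
Let $\phi(0)$ describe the solution $\rho$ for $\mu^0$ with barycenter $0$. Consider the following system in the unknown $(\phi,a)\in\R^n\times\R^d$:
$$m_i(\phi,y(\tau))+a\cdot y_i(\tau)=\mu_i(\tau)\quad(1\le i\le n),\qquad Y^T(\phi-\phi(0))=0,$$
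where $Y$ is taken at $\tau=0$. Its linearization $(f,a)\mapsto(Jf+Ya,Y^Tf)$ is invertible, because $J$ is symmetric, $\ker J=\operatorname{Im}Y$, and $Y$ is injective. The implicit function theorem gives a $C^1$ solution $(\phi(\tau),a(\tau))$. Multiplying the $i$-th equation by $y_i(\tau)$ and summing, we see from \eqref{first} that $a(\tau)=0$. Hence $(\phi(\tau),y(\tau))$ describes a solution of (P) for $\mu^\tau$. Its derivative in $L^1$ at $\tau=0$ is
$$\dot\rho=(\dot\phi_i-x\cdot\dot y_i)\,\rho\quad\mbox{on }\Omega_i.$$

Since we are free to translate, the $\limsup$ in the statement is at most $\inf_v\|\dot\rho-v\cdot\nabla\rho\|_{L^1}$. By the Hahn--Banach theorem this infimum equals $\int H_0\dot\rho$ for some $H_0$ with $|H_0|\le1$ and $\int H_0\nabla\rho=0$. Set $H=\frac12(H_0-\int H_0\rho)$ and $h_i=\frac1{m_i}\int_{\Omega_i}H\rho$. Then $|H|\le1$, the infimum equals $2\int H\dot\rho$, and $h$ satisfies \eqref{h}. Let $f$ be given by Proposition \ref{sup}.

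We have $\dot\mu_i=(J\dot\phi)_i+\sum_j\nabla_{y_j}m_i\cdot\dot y_j$. By \eqref{first} and the symmetry of the second derivatives of $Z$,
$$\sum_if_i\nabla_{y_j}m_i=-\frac{\dd}{\dd t}\Big|_{t=0}m_j(t)b_j(t)=-m_j\big(h_jb_j+b_j'(0)\big).$$
Using $\sum m_ih_i\dot\phi_i=f\cdot J\dot\phi$, we arrive at
$$\int H\dot\rho\,\dd x=\sum_if_i\dot\mu_i+\sum_im_i\,\dot y_i\cdot\Big(b_i'(0)+h_ib_i-\frac1{m_i}\int_{\Omega_i}xH\rho\,\dd x\Big).$$
The first sum is controlled by Proposition \ref{sup}. The vector in parentheses has norm at most $|b_i'(0)|+CM_i^{1/4}$, so the second sum is controlled by the Cauchy--Schwarz inequality and Propositions \ref{apriori} and \ref{bary}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm}
Let $d\ge1$, $p\in[1,\infty]$, $\mu\in\M(r,R)$ and $\nu\in\M$. Then the solutions of (P) satisfy
$$\inf_{a\in\R^d}\|\rho_\mu-\rho_\nu(\cdot-a)\|_{L^1}\le C\left(\frac{W_p(\mu,\nu)}R\right)^{\min\left\{\frac{2p}{p+2},\,1\right\}},$$
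where $C$ depends only on $d$ and $R/r$.
\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} Since $W_2\le W_p$ for $p\ge2$, we may assume $p\le2$. Dilating both measures does not change $\Delta$, so we take $R=1$. As $\Delta\le2$, we may also assume $W_p(\mu,\nu)\le r/2$, and then $\nu\in\M(r/2,2)$.

We can suppose $d\ge3$. Indeed, let $\kappa=\frac12(\delta_{-1}+\delta_1)$. Then $\rho_{\mu\otimes\kappa}(x,x')=\frac12\rho_\mu(x)e^{-|x'|}$. Hence multiplying both measures by $\kappa$ does not decrease $\Delta$ and does not increase $W_p$, while it changes $r$ and $R$ in a controlled way.

Next, take $N$ independent samples $(y_i,z_i)$ of an optimal plan for $W_p(\mu,\nu)$, and subtract from the $y_i$ and from the $z_i$ their respective means. By the law of large numbers, almost surely the two empirical measures converge in $W_1$ to $\mu$ and $\nu$, and $\frac1N\sum|y_i-z_i|^p\to W_p^p(\mu,\nu)$. Since $d\ge3$, for $N\ge3$ an arbitrarily small perturbation which keeps the means equal to $0$ makes the segments $[y_i,z_i]$ nondegenerate and pairwise disjoint. By the continuity of $\Delta$, it is enough to treat
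$$\mu=\frac1N\sum_i\delta_{y_i},\qquad\nu=\frac1N\sum_i\delta_{z_i},$$
with disjoint segments and, after renaming $r$ and $R$, with $\mu,\nu\in\M(r,R)$. We will show that
\begin{equation}\label{half}
\Delta\Big(\frac{\mu+\nu}2,\nu\Big)\le C\Big(\frac1N\sum_i|y_i-z_i|^p\Big)^{2/(p+2)}.
\end{equation}
Exchanging $\mu$ and $\nu$ and using the triangle inequality then finishes the proof.

\smallskip
\emph{Step 2: a maximization problem.} For $a\in[0,\frac1{2N}]^N$ and $\lambda\in[0,1]^N$, put $\eta_i=\lambda_i(y_i-z_i)$ and $x_i=z_i+\eta_i$. On the compact set of the pairs $(a,\lambda)$ with $\sum a_i\eta_i=0$, define
$$\mu_{a,\lambda}=\sum_i\Big(a_i\delta_{x_i}+\big(\tfrac1N-a_i\big)\delta_{z_i}\Big),\qquad w(a,\lambda)=\sum_ia_i|\eta_i|^p.$$
These measures are centered and dominate $\nu/2$, and they belong to $\M(r/2,2R)$. For a constant $K$ to be chosen, let $(a,\lambda)$ maximize the continuous function
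$$G=\Delta(\mu_{a,\lambda},\nu)-Kw^{2/(p+2)}.$$
We claim that $w=0$ at this point. In that case $\mu_{a,\lambda}=\nu$ and $\max G=0$, and \eqref{half} follows by evaluating $G$ at $a_i=\frac1{2N}$, $\lambda_i=1$.

\smallskip
\emph{Step 3: sliding and jumping.} Suppose $w>0$ and set $\sigma=w^{1/(p+2)}$. The atoms of $\mu_{a,\lambda}$ are all the points $z_i$, together with the points $x_i$ for which $a_i\lambda_i>0$, and they are distinct. Denote by $\psi(z_i),\psi(x_i)\ge1$ their weights from Proposition \ref{apriori}. Call an index with $a_i\lambda_i>0$ \emph{short} if $|\eta_i|\le\sigma\psi(x_i)$, and \emph{long} otherwise.

For small $\tau>0$, replace $\lambda_i$ by $(1-\tau)\lambda_i$ if $i$ is short, and $a_i$ by $(1-\tau)a_i$ if $i$ is long. Every product $a_i\eta_i$ is multiplied by $1-\tau$, so the constraint is preserved, and the new value of $w$ is at most $(1-\tau)w$. By Proposition \ref{speed}, the speed of this curve of measures for $\Delta$ is at most
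\begin{equation}\label{two}
C\sum_{\rm long}a_i\big(\psi(x_i)+\psi(z_i)\big)+C\Big(\sum_{\rm short}\frac{a_i|\eta_i|^2}{\psi(x_i)}\Big)^{1/2}.
\end{equation}

For a short index, $|\eta_i|^2/\psi(x_i)\le\sigma^{2-p}\psi(x_i)^{1-p}|\eta_i|^p\le\sigma^{2-p}|\eta_i|^p$. The second sum in \eqref{two} is thus at most $\sigma^{2-p}w=\sigma^4$.

For a long index, $1\le\psi(x_i)\le|\eta_i|/\sigma\le(|\eta_i|/\sigma)^p$. Let $\beta_i$ be the barycenter of the cell of $z_i$. Since $\beta_i$ belongs to this cell, $\psi(z_i)\le\psi(x_i)+|\beta_i||\eta_i|$. Distinguishing the cases $|\beta_i|\le1/\sigma$ and $|\beta_i|>1/\sigma$, we get
$$\psi(z_i)\le2(|\eta_i|/\sigma)^p+\sigma^2|\beta_i|^2\psi(z_i).$$
The mass of $z_i$ is at least $a_i$, so $\sum a_i|\beta_i|^2\psi(z_i)\le C$ by Proposition \ref{apriori}. The first sum in \eqref{two} is thus at most $3w\sigma^{-p}+C\sigma^2\le C\sigma^2$.

Altogether, \eqref{two} is bounded by $C_1\sigma^2$, where $C_1$ depends only on $d,r,R$. Since $w^{2/(p+2)}=\sigma^2$ and $1-(1-\tau)^{2/(p+2)}\ge\tau/2$, the value of $G$ increases along the curve by at least
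$$\tau\sigma^2\big(K/2-C_1-o(1)\big).$$
For $K=4C_1$ this contradicts maximality, and the claim is proved.
\end{proof}

\section{Optimality of the exponents}

The example below has ten atoms. Four large cells on each side of the plane $x_3=0$ almost meet along the $x_3$-axis, and a thin cell of width $t$ lies between them. Moving its atom by a distance of order $t$ shifts the thin cell by a distance of order one along the axis. It then takes its mass from its neighbors in different proportions, and the large cells have to adjust.

\begin{theorem}\label{sharp}
Suppose that $d\ge3$, or that $p\ge2$. There are $r,R,c>0$ and finitely supported measures $\mu_t^+\ne\mu_t^-$ in $\M(r,R)$, supported in a fixed ball, such that as $t\to0^+$
$$W_p(\mu_t^+,\mu_t^-)\to0\qquad\mbox{and}\qquad\Delta(\mu_t^+,\mu_t^-)\ge c\,W_p(\mu_t^+,\mu_t^-)^{\alpha(p)}.$$
\end{theorem}

\begin{proof}
All our densities will be even, and we first note that for even log-concave densities
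\begin{equation}\label{even}
\|\rho_+-\rho_-\|_{L^1}\le3\|\rho_+-\rho_-(\cdot-a)\|_{L^1}\qquad\mbox{for every }a.
\end{equation}
Indeed, call $\delta$ the norm on the right. By reflection it does not change when $a$ is replaced by $-a$, so $\|\rho_--\rho_-(\cdot-2a)\|_{L^1}\le2\delta$. The superlevel sets $E$ of $\rho_-$ are convex, so $E\cap(E+2a)\subset E\cap(E+a)$. Hence $\|\rho_--\rho_-(\cdot-a)\|_{L^1}\le2\delta$ as well, and \eqref{even} follows.

For $p\ge2$, take the uniform measures on $\{-\lambda,\lambda\}^d$ with $\lambda=1$ and $\lambda=1+t$. Their densities are $(\lambda/2)^de^{-\lambda\sum|x_j|}$, and both $W_p$ and $\Delta$ are of order $t$.

Now let $p\le2$. Taking products with $\kappa$ as in the proof of Theorem \ref{thm}, we only need to treat $d=3$. Given $\theta$ close to $1$ and $|\lambda|>1$, write $z=|x_3|$ and $\zeta=z-\theta$, and set
$$u(x)=z+\max\big\{|x_1|+t\zeta,\ |x_2|-t\zeta,\ \lambda t\zeta\big\}+K,$$
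where $K$ makes $e^{-u}$ a probability density. For small $t$ this function is convex. Its moment measure is carried by the three families of points
$$(\pm1,0,\pm(1+t)),\qquad(0,\pm1,\pm(1-t)),\qquad(0,0,\pm(1+\lambda t)),$$
and by symmetry the masses are equal within each family. Put $N=\max\{|\zeta|,\lambda\zeta\}$. For fixed $x_3$ the sublevel sets of $u$ are rectangles. Integrating in $(x_1,x_2)$, we find that the three families receive $4e^{-K-z-tN}$ times, respectively,
$$1+tN+t\zeta,\qquad1+tN-t\zeta,\qquad t^2(N^2-\zeta^2).$$
Define
$$F(t,\theta,\lambda)=\int_0^\infty\zeta e^{-z-tN}\dd z,\qquad G(t,\theta,\lambda)=\frac{\int_0^\infty(N^2-\zeta^2)e^{-z-tN}\dd z}{\int_0^\infty2(1+tN)e^{-z-tN}\dd z}.$$
If $F=0$ and $G=1$, each of the first eight atoms has mass $\frac1{8(1+t^2)}$, and each of the last two has mass $\frac{t^2}{2(1+t^2)}$.

Splitting the integrals at $z=\theta$ shows that $F$ and $G$ are smooth near $t=0$. We have $F(0,\theta,\lambda)=1-\theta$, and
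$$G(0,1,\lambda)=\frac{\lambda^2-1}e\quad\mbox{for }\lambda>1,\qquad G(0,1,\lambda)=(\lambda^2-1)\Big(\frac12-\frac1e\Big)\quad\mbox{for }\lambda<-1.$$
So at $t=0$ the system $F=0$, $G=1$ has two solutions $(1,\lambda_\pm)$, with $\lambda_+>1$ and $\lambda_-<-1$. At both, its Jacobian in $(\theta,\lambda)$ is triangular and invertible. We obtain two smooth branches $(\theta_\pm(t),\lambda_\pm(t))$, and we call $u_\pm$, $K_\pm$ and $\mu_t^\pm$ the corresponding functions, constants and moment measures. These measures lie in a fixed class $\M(r,R)$. They differ only by a displacement of order $t$ of a mass of order $t^2$, so that
\begin{equation}\label{upper}
0<W_p(\mu_t^+,\mu_t^-)\le Ct^{1+2/p}.
\end{equation}

Differentiating $F=0$ at $t=0$ gives $\theta_\pm'(0)=-\int_0^\infty\zeta N_\pm e^{-z}\dd z$, where $\zeta=z-1$ and $N_\pm=\max\{|\zeta|,\lambda_\pm\zeta\}$. The difference $N_+-N_-$ has the sign of $\zeta$. Hence $\theta_-'(0)>\theta_+'(0)$, and $\theta_-(t)-\theta_+(t)\ge ct$. On the boxes $[2,3]\times[0,1]\times[0,1]$ and $[0,1]\times[2,3]\times[0,1]$, the difference $u_+-u_-$ is equal, respectively, to
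$$K_+-K_-+t(\theta_--\theta_+)\qquad\mbox{and}\qquad K_+-K_--t(\theta_--\theta_+).$$
One of these two numbers has absolute value at least $ct^2$, and $u_\pm$ are uniformly bounded on the boxes. By \eqref{even} we get $\Delta(\mu_t^+,\mu_t^-)\ge ct^2$. Since $(1+2/p)\,\alpha(p)=2$, the result follows from \eqref{upper}.
\end{proof}

The assumption on the dimension cannot simply be dropped. On the line the best exponent is $1$ for every $p$, as the next statement and the dilation example above show.

\begin{proposition}\label{line}
If $d=1$, $\mu\in\M(r,R)$ and $\nu\in\M$, then $\Delta(\mu,\nu)\le C\,W_1(\mu,\nu)/r$ for a numerical constant $C$.
\end{proposition}

\begin{proof}
We may assume that both measures are finitely supported and that $W_1(\mu,\nu)\le r/2$. Let $Q=Q_\tau$, $0\le\tau\le1$, be the linear interpolation of their quantile functions. Then $\int_0^1|\dot Q|=W_1(\mu,\nu)$ and $\int_0^1|Q|\ge r/2$. The function $I(s)=-\int_0^sQ$ is concave, vanishes at $0$ and $1$, and has maximum at least $r/4$.

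Let $\rho=\rho_\tau$ be the solution with median $0$ for the measure with quantile function $Q_\tau$. It is a $C^1$ curve in $L^1$ for $0<\tau<1$, by the proof of Proposition \ref{speed}. If $X$ is its quantile function, integrating $\rho'=-u'\rho$ gives $\rho(X(s))=I(s)$, so that $X(s)=\int_{1/2}^s1/I$. The $\tau$-derivative of its distribution function at the point $X(s)$ is therefore
$$\Gamma(s)=-I(s)\dot X(s)=I(s)\int_{1/2}^s\frac{\dot I}{I^2},$$
and $\|\dot\rho\|_{L^1}$ is the total variation of $\Gamma$. For $s\le1/2$, Fubini's theorem gives
$$\Gamma(s)=\int_0^{1/2}\dot Q(\sigma)\Gamma_\sigma(s)\,\dd\sigma,\qquad\Gamma_\sigma(s)=I(s)\int_{\max\{s,\sigma\}}^{1/2}I^{-2}.$$
For $s\le s'\le1/2$, concavity gives $I(s')\ge\max\{I(s)/2,\,rs'/4\}\ge(I(s)+rs')/6$. Hence $0\le\Gamma_\sigma\le36/r$. Moreover $\Gamma_\sigma$ is continuous, and it is concave on $[0,\sigma]$ and on $[\sigma,1/2]$, since on each of these intervals $\Gamma_\sigma''$ is $I''$ times a nonnegative function. Its total variation is thus at most $144/r$. The case $s\ge1/2$ is symmetric, so $\|\dot\rho\|_{L^1}\le\frac{144}r\int_0^1|\dot Q|$. We conclude by integrating in $\tau$.
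\end{proof}

\section{From the earlier estimates to this one}

We end with some comments on the relation with \cite{BR,MR} and with the fixed-source theory.

In \cite{BR,MR}, inequality \eqref{PL} is applied to the two solutions themselves. It bounds $\Delta^2$ by an integral against $\mu-\nu$, and this integral is then estimated by $W_1$, which produces the exponent $1/2$. We use \eqref{PL} only in its infinitesimal form \eqref{BL}, and for the dual equation \eqref{lin}, whose right-hand side is bounded. The perturbation of $\mu$ then enters linearly.

One consequence concerns the numerical scheme of \cite{BR}, where rates faster than \eqref{BR} were observed. If $\mu\in\M$ has compact support, cut $\R^d$ into cubes of small side $\ve$ and concentrate the mass of each cube at its barycenter. The resulting measure $\nu$ belongs to $\M$ and $W_2(\mu,\nu)\le\sqrt d\,\ve$. Theorem \ref{thm} gives an error $O(\ve)$, where \eqref{BR} gives $O(\sqrt{\ve\ln(1/\ve)})$.

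For a fixed log-concave source, Lipschitz bounds on Brenier potentials in terms of $W_2$ were obtained in \cite{OAI,LM,Ru,WW}. When the source is fixed, a weighted sum of the masses of the cells does not depend on $\phi$, so its second derivative vanishes. For moment measures the corresponding derivative contains the unknown $f$. Proposition \ref{sup} is what allows us to control it. The weight $\psi_i$ plays two roles. It compensates for the growth of $f$, so that first moments are enough, and it sets the length at which sliding is replaced by jumping, which is why no logarithm appears.

Two questions remain open. We have not tracked the dependence of the constant on $d$ and $R/r$. Also, the example of Theorem \ref{sharp} needs an edge along which four cells meet, and so it does not exist in the plane. For $d=2$ and $1\le p<2$, our results only show that the best exponent lies between $2p/(p+2)$ and $1$.

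\end{document}
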